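\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\ceH}{\mathcal{H}}
\newcommand{\ceJ}{\mathcal{J}}
\newcommand{\ceL}{\mathcal{L}}
\newcommand{\ceM}{\mathcal{M}}
\newcommand{\mbC}{\mathbf{C}}
\newcommand{\mbM}{\mathbf{M}}
\newcommand{\mbN}{\mathbf{N}}
\newcommand{\bbon}{\mathbf{1}}
\newcommand{\tti}{\mathtt{i}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Rex}{Rex}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\chr}{char}

\newtheorem{thm}{Theorem}[section]
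\newtheorem{lem}[thm]{Lemma}
\newtheorem{psn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title[Hochschild cohomology of simple $2$-representations]{Vanishing and growth of Hochschild cohomology for simple $2$-representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a numerical criterion for the separability of an arbitrary cell $2$-representation of a quasi-fiat $2$-category. For simple $2$-representations with strongly regular apex, in any characteristic, we bound Hochschild cohomology sharply and prove that it vanishes in positive degrees only in the separable case. We also identify second Hochschild cohomology of any algebra $1$-morphism with a class of deformations.
\end{abstract}

\maketitle

\section*{Introduction}

Many categorifications, Soergel bimodules for finite Coxeter groups among them, give rise to quasi-fiat $2$-categories. The systematic study of their $2$-representations began in \cite{MM1}. The basic building blocks are the simple (transitive) $2$-representations of \cite{MM5}, and the principal examples of these are the cell $2$-representations $\mbC_\ceL$ attached to left cells $\ceL$.

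A cyclic $2$-representation $\mbM$ can be realised by modules over an algebra $1$-morphism $A$, see \cite{MMMT}. Macpherson, Miemietz and Stroi\'nski \cite{MMS} used this to define $\HH^*(\mbM)$ as the extension algebra of the regular $A$-$A$-bimodule. Their Theorem 3.1 states that $\HH^n(\mbC_\ceL)=0$ for $n>0$ when $\ceL$ lies in a strongly regular two-sided cell. The proof shows that $A$ is separable. They also construct deformations from classes in $\HH^2$, provided that the multiplication lifts associatively to a projective presentation of $A$ \cite[Proposition 2.11]{MMS}.

Our first result removes the assumption on the cell. Let $\ceJ$ be any two-sided cell, pass to the $\ceJ$-simple quotient, and let $D$ be the Duflo involution of a left cell $\ceL\subseteq\ceJ$. For $F\in\ceL$ in the right cell of $D$, let $h_F=\dim\Hom(F,\bbon)$, and let $m_F$ be the multiplicity of $D$ in ${}^*DF$. We prove that $h_F\leq m_F$, and that $\mbC_\ceL$ is separable if and only if all these inequalities are equalities (Theorem \ref{criterion}). In characteristic zero, the same test decides separability for every simple $2$-representation with apex $\ceJ$.

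Our second result settles the vanishing problem for strongly regular $\ceJ$ (Theorem \ref{strong}). Here $m_D/h_D$ equals $1$ in characteristic zero, and is a power $p^r$ in characteristic $p$. Taking $r=0$ in the former case, every simple $2$-representation $\mbM$ with apex $\ceJ$ satisfies
$$\dim\HH^n(\mbM)\leq\binom{n+r-1}{n}\qquad(n\geq 1).$$
Moreover, either $\mbM$ is separable or $\HH^*(\mbM)$ contains a polynomial ring on a generator of positive degree. The case $r=0$ gives the vanishing stated in \cite{MMS}. However, every value of $r$ occurs, and the bound is attained for all $p$, $r$ and $n$. In particular, \cite[Theorem 3.1]{MMS} is false as stated in positive characteristic (Section \ref{pgroups}). Finally, for an arbitrary algebra $1$-morphism, we show that every class in $\HH^2$ yields a deformation, and we determine exactly which deformations arise (Theorem \ref{deform}).

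The method is to study the endomorphisms of a simple $2$-representation as a finite tensor category in the sense of \cite{EO}. Endomorphisms of cell $2$-representations were studied in \cite{MM3} for strongly regular cells and in \cite{MMMTZ2} for Soergel bimodules; for other links between the two theories, see \cite{MMMTZ1,St}. For Theorem \ref{strong}, we start from the degeneration of local quasi-Hopf algebras in \cite{EG}, and combine Negron's finite generation theorem \cite{Ne} with a vanishing-line argument modelled on that of Hopkins and Smith \cite{HS}.

We do not prove that vanishing forces separability for an arbitrary apex, nor that $\HH^*(\mbM)$ is finitely generated. In full generality, these are equivalent to the corresponding statements for all finite tensor categories (Section \ref{alltensor}). Both would follow from \cite[Conjecture 2.18]{EO}, which to our knowledge remains open, see \cite{Be}.

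Section \ref{bckg} fixes notation and lists the results we quote. The theorems are proved in Section \ref{mainsec}, and Section \ref{examplesec} contains examples.

\section{Background}\label{bckg}

We work over an algebraically closed field $\Bbbk$. Unless stated otherwise, $\cC$ is a quasi-fiat $2$-category. Our terminology is that of \cite[Section 1]{MMS}.

\subsection{Cells and cell $2$-representations}\label{cells}

The right and left adjoints of a $1$-morphism $F$ are denoted by $F^*$ and ${}^*F$. Taking adjoints preserves two-sided cells and exchanges left with right cells. Distinct left (or right) cells inside a two-sided cell are incomparable \cite[Corollary 19]{KM}.

Every simple $2$-representation with apex $\ceJ$ factors through the $\ceJ$-simple quotient of $\cC$ \cite[Theorem 4.22]{MMMTZ1}. If $\cC$ is $\ceJ$-simple, then $\add\ceJ$ is closed under composition with arbitrary $1$-morphisms, and every such $2$-representation is faithful on $2$-morphisms. For a left cell $\ceL\subseteq\ceJ$, the cell $2$-representation $\mbC_\ceL$ is then the quotient of $\add\ceL$ by its unique maximal stable ideal. It is simple with apex $\ceJ$.

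We write $T=\bigoplus_{F\in\ceJ}F$, with the convention that non-composable products are zero. The simple top of an indecomposable $1$-morphism $F$ in the projective abelianisation $\ol{\cC}$ is denoted by $S_F$. An object of $\ol{\cC}$ is \emph{negligible} if none of its composition factors is an $S_F$ with $F\in\ceJ$. Equivalently, it receives no nonzero morphism from $\add\ceJ$.

\subsection{Bimodules and endomorphisms}\label{bimod}

For a finitary $2$-representation $\mbM$, put $\ceM=\bigoplus_\tti\ol{\mbM}(\tti)$. The action of $\cC$ on $\ceM$ extends to an action of $\ol{\cC}$ that is right exact in both variables. The internal hom is determined by $\Hom(F,[X,Y])\cong\Hom(FX,Y)$.

Let $\Rex(\mbM,\mbN)$ be the category of right exact morphisms of $2$-representations $\ol{\mbM}\to\ol{\mbN}$, and put $\cE(\mbM)=\Rex(\mbM,\mbM)$. If $\mbM$ and $\mbN$ are cyclic, with algebra $1$-morphisms $A$ and $A'$, the Eilenberg--Watts argument (cf.\ \cite[Proposition 7.11.1]{EGNO}) identifies $\Rex(\mbM,\mbN)$ with the category of $A$-$A'$-bimodules in $\ol{\cC}$. This is a finite abelian category, whose projectives are the summands of the $AFA'$ with $F\in\cC$. The definition in \cite{MMS} thus reads
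$$\HH^*(\mbM)=\HH^*(A)=\Ext^*_{\cE(\mbM)}(\Id,\Id).$$
We call $\mbM$ \emph{separable} if the multiplication $AA\to A$ splits as a map of bimodules. Since $AA$ is a projective bimodule, this means that $\Id$ is projective in $\cE(\mbM)$. Note that $\cE(\mbM)$ does not change when $\cC$ is replaced by a quotient through which $\mbM$ factors.

\subsection{Finite tensor categories}\label{ftc}

In a finite tensor category $\cT$, projective objects are injective, so objects of finite projective dimension are projective. The unit is projective if and only if $\cT$ is semisimple. The ring $\Ext^*_\cT(\bbon,\bbon)$ is graded commutative, and acts on the bounded derived category through the tensor product. We also use the following results.
\begin{enumerate}[(T1)]
\item If $\chr\Bbbk=0$, then $\Ext^1_\cT(\bbon,\bbon)=0$ \cite[Theorem 2.17]{EO}. Moreover, the module endofunctors of a finite semisimple module category over a fusion category then form a semisimple category \cite[Theorem 2.18]{ENO}.
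\item If all Frobenius--Perron dimensions are integers, then $\cT$ is the module category of a finite-dimensional quasi-Hopf algebra \cite[Proposition 2.6]{EO}.
\item If $\cT$ is dual to $\Rep\Gamma$ for a finite group scheme $\Gamma$, then $\Ext^*_\cT(\bbon,\bbon)$ is a finitely generated algebra, and every $\Ext^*_\cT(X,Y)$ is a finitely generated module over it \cite{Ne}.
\end{enumerate}

\section{Hochschild cohomology of simple $2$-representations}\label{mainsec}

Until Section \ref{defsec}, we fix a two-sided cell $\ceJ$ and assume, as we may, that $\cC$ is $\ceJ$-simple.

\subsection{The action of the apex}

For fiat $2$-categories, the first lemma is due to Kildetoft, Mackaay, Mazorchuk and Zimmermann \cite{KMMZ}. We adapt their argument.

\begin{lem}\label{proj}
Let $\mbM$ be a simple $2$-representation, with apex $\ceJ$, of any finitary $2$-category. For $X\in\ceM$, the object $TX$ is zero or a projective generator. It is nonzero if $X$ is a nonzero projective.
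\end{lem}

\proof
Cells strictly above $\ceJ$ act as zero, and we discard them. Simplicity rules out proper nonzero subrepresentations. The projectives killed by $T$ form a subrepresentation, and so does $\add TX$ whenever $TX$ is projective. It therefore suffices to prove that $TX$ is projective.

By these remarks, $T$ acts on the indecomposable projectives by a strictly positive matrix. The Perron--Frobenius theorem gives an additive function $w$, positive on nonzero projectives, and $\lambda>0$ with $w(TP)=\lambda w(P)$. For $Y\in\ceM$, let $w(Y)$ be the value of $w$ on the projective cover of $Y$. Then $w(TY)\leq\lambda w(Y)$.

For $F\in\ceJ$, the composite $TFT$ acts nontrivially, so it contains one, and hence every, element of $\ceJ$ as a summand. Thus the operator $a\mapsto TaT$ on $\mathbb{R}\ceJ$ has a strictly positive matrix. Let $e=\sum e_FF$ be its positive eigenvector. Left multiplication by $T$ commutes with this operator, so $Te$ is a multiple of $e$. Acting on a projective and applying $w$ shows that $Te=\lambda e$. Consequently
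$$\sum_F e_F\,w(TFX)=\lambda\sum_F e_F\,w(FX),$$
which forces $w(TFX)=\lambda w(FX)$ for each $F\in\ceJ$.

Let $P_1\xrightarrow{f}P_0\to FX$ be a minimal projective presentation. By this equality, $TP_0\to TFX$ is a projective cover, so $Tf$ is a radical morphism. The morphisms $g$ of $\mbM$ for which $Tg$ is radical form a proper stable ideal. Hence $f=0$, and $FX$ is projective.
\endproof

\begin{lem}\label{flat}
Let $\mbM$ be a simple $2$-representation of $\cC$ with apex $\ceJ$.
\begin{enumerate}[(a)]
\item The functor $T$ is exact and faithful on $\ceM$, and sends short exact sequences to split ones.
\item A morphism in $\ol{\cC}$ with negligible kernel and cokernel acts invertibly on $\ceM$. In particular, negligible objects act as zero.
\item For projective $P\in\ceM$, the functor $X\mapsto XP$ is exact on $\ol{\cC}$.
\end{enumerate}
\end{lem}

\proof
Any $1$-morphism of $\cC$ has both adjoints. It therefore acts exactly on $\ceM$, and also on $\ol{\cC}$ from either side. For a projective generator $P$ and $0\neq X\in\ceM$, we have $\Hom(P,TX)\cong\Hom(TP,X)\neq0$. Together with Lemma \ref{proj}, this gives (a).

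If $X\in\ol{\cC}$ is negligible, then $\Hom(K,FX)\cong\Hom({}^*FK,X)=0$ for all $F\in\ceJ$ and $K\in\cC$, so $TX=0$. Thus $T$ inverts the morphisms in (b), and (b) follows from (a).

Since $\cC$ is $\ceJ$-simple, $\add\ceJ$ is a simple $2$-representation of $\cC\boxtimes\cC^{\mathrm{op}}$ with apex $\ceJ\times\ceJ$. For $X\in\ol{\cC}$, the object $TX$ has a presentation in $\add\ceJ$, so $T(TX)T\in\add\ceJ$ by Lemma \ref{proj}. Each $F\in\ceJ$ is a summand of $FF^*F$, hence of $TT$, and so $TXT$ is projective. Therefore $X\mapsto TXT$ sends short exact sequences to split ones, and $X\mapsto TXTP$ is exact. By (a), so is $X\mapsto XTP$. As $P\in\add TP$, this proves (c).
\endproof

\subsection{Endomorphism categories}

The next statement parallels the theory of exact module categories in \cite[Section 3]{EO}.

\begin{psn}\label{morita}
Let $\mbM$ and $\mbN$ be simple $2$-representations with apex $\ceJ$. Then $\cE(\mbM)$ and $\cE(\mbN)$ are finite tensor categories. There is an algebra $B$ in $\cE(\mbN)$ with $\dim\Hom(\Id,B)=1$ such that $\cE(\mbM)$ is equivalent to the category of $B$-$B$-bimodules in $\cE(\mbN)$, with $\Id$ corresponding to $B$.
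\end{psn}

\proof
A morphism $\Phi\colon\ol{\mbM}\to\ol{\mbN}$ commutes with $T$, so it is exact by Lemma \ref{flat}(a). In particular, kernels and cokernels in $\Rex(\mbM,\mbN)$ are computed pointwise. The functor $\Phi$ has both adjoints. These are again morphisms of $2$-representations, because all $1$-morphisms of $\cC$ have adjoints, and so they are exact too. If $\Phi$ kills some $X\neq0$, it kills the projective generator $TX$. Hence $\Phi$ is zero or faithful. Evaluating a subobject of $\Id$ and the corresponding quotient on a simple object now shows that $\Id$ is simple. This proves the first claim.

Next, $\Rex(\mbM,\mbN)\neq0$. Indeed, let $\tti$ be the source of an element of $\ceJ$, let $P$ be a projective generator of $\ol{\mbM}(\tti)$, and let $0\neq Q\in\mbN(\tti)$. Then $X\mapsto[P,X]Q$ belongs to $\Rex(\mbM,\mbN)$. The unit $\bbon_\tti\to[P,P]$ is monic, since $\mbM$ is faithful. By Lemma \ref{flat}(c), $Q$ embeds into $[P,P]Q$.

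Choose a simple object $\Theta$ of $\Rex(\mbM,\mbN)$, with left adjoint $\Theta'$, and let $B$ be the monad $\Theta\Theta'$. Then $\Hom(\Id,B)\cong\End(\Theta)=\Bbbk$. Since $\Theta$ is faithful, the counit $\Theta'\Theta\to\Id$ is epic, so the exact functor
$$\cE(\mbM)\to\cE(\mbN),\qquad\Phi\mapsto\Theta\Phi\Theta',$$
is faithful. Its left adjoint is $Z\mapsto\Theta'Z\Theta$, and the resulting monad is $Z\mapsto BZB$. Beck's monadicity theorem completes the proof.
\endproof

\begin{cor}\label{charzero}
Let $\chr\Bbbk=0$. Then $\HH^1(\mbM)=0$ for every simple $2$-representation $\mbM$. If one simple $2$-representation with apex $\ceJ$ is separable, then all of them are.
\end{cor}

\proof
The first claim follows from (T1). Suppose that $\mbN$ is separable. For $\Phi\in\Rex(\mbM,\mbN)$ with left adjoint $\Phi'$, the functor $\Hom(\Phi,-)\cong\Hom(\Id,-\circ\Phi')$ is exact, so $\Rex(\mbM,\mbN)$ is semisimple. By Beck's theorem again, $\Phi\mapsto\Phi\Theta'$ identifies it with the category of right $B$-modules in $\cE(\mbN)$. The module endofunctors of this category are the $B$-$B$-bimodules, so $\cE(\mbM)$ is semisimple by (T1).
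\endproof

\subsection{Cell $2$-representations for arbitrary cells}\label{cellsec}

Fix a left cell $\ceL\subseteq\ceJ$, with source $\tti$, and take $\mbM=\mbC_\ceL$. For $G\in\ceL$, let $P_G\in\ceM$ be the corresponding indecomposable projective and $L_G$ its top. For fiat $\cC$, the following lemma goes back to \cite{MM1}.

\begin{lem}\label{duflo}
\begin{enumerate}[(a)]
\item For $G\in\ceL$, the $F\in\ceJ$ with $FL_G\neq0$ form a single left cell, namely $\{F\mid{}^*F\sim_RG\}$.
\item There is $D\in\ceL$ such that $FL_D\cong P_F$ for all $F\in\ceL$.
\end{enumerate}
\end{lem}

\proof
By adjunction, $FL_G\neq0$ if and only if $G$ is a summand of ${}^*FK$ for some $K\in\ceL$. This implies ${}^*F\sim_RG$. The set in (a) is a union of left cells, and is nonempty by Lemma \ref{flat}(a). This proves (a).

View $\ceM$ as a subcategory of the contravariant linear functors on $\add\ceL$, on which $F$ acts by precomposition with ${}^*F$. Let $E$ be the largest quotient of $\Hom_\cC(-,\bbon_\tti)$ lying in $\ceM$. For $F\in\ceL$ and $Y\in\ceM$,
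$$\Hom(FE,Y)\cong\Hom(\Hom_\cC(-,\bbon_\tti),F^*Y)\cong\Hom(\Hom_\cC(-,F),Y)\cong Y(F),$$
so $FE\cong P_F$. Since $F$ splits short exact sequences, exactly one composition factor $L_D$ of $E$ is not killed by $F$, and $FL_D\cong P_F$. By (a), this factor does not depend on $F\in\ceL$.
\endproof

This $D$ is the \emph{Duflo involution}. Put $L=L_D$ and $\ceH=\{G\in\ceL\mid G\sim_RD\}$. By the lemma, $L$ is killed by $\ceJ\setminus\ceL$, and
\begin{equation}\label{delta}
\dim\Hom(FL,L)=\delta_{F,D}\qquad(F\in\ceJ).
\end{equation}
For $F\in\ceH$, define
$$h_F=\dim\Hom_\cC(F,\bbon_\tti),\qquad m_F=\text{the multiplicity of $D$ as a summand of }{}^*DF.$$
By \eqref{delta} and adjunction, $m_F=\dim\Hom(FL,DL)=[P_D:L_F]$.

Let $\ceM^0$ consist of the $Y\in\ol{\mbM}(\tti)$ that are annihilated by every $2$-morphism $K\to\bbon_\tti$ of $\cC$ annihilating $L$. This full subcategory is closed under finite sums and subquotients. By adjunction, its objects are annihilated by all $2$-morphisms annihilating $L$. The idea of testing endomorphisms against this annihilator comes from \cite{MM3}.

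\begin{psn}\label{evaluation}
The functor $\Phi\mapsto\Phi(L)$ is an equivalence $\cE(\mbC_\ceL)\to\ceM^0$, and the simple objects of $\ceM^0$ are the $L_G$ with $G\in\ceH$. If $\Pi$ is the projective cover of $\Id$ in $\cE(\mbC_\ceL)$, then $h_D\geq1$ and
\begin{equation}\label{formula}
m_F=\sum_{G\in\ceH}h_G\,[\Pi(L_G):L_F]\qquad(F\in\ceH).
\end{equation}
\end{psn}

\proof
Let $U$ be the image of the unit $\bbon_\tti\to[L,L]$. For $Y\in\ol{\mbM}(\tti)$, the object $UY$ is the largest quotient of $Y$ in $\ceM^0$. In particular $UL\cong L$, so $U$ is not negligible. By \eqref{delta}, the only non-negligible composition factor of $[L,L]$ is a single copy of $S_D$. Hence $S_D$ occurs in $U$, which gives $h_D\geq1$, and $[L,L]/U$ is negligible. It follows that $\Hom(K,\bbon_\tti)\to\Hom(KL,L)$ is onto for $K\in\add\ceJ$. By adjunction, the functor $F\mapsto FL$ is full on the $1$-morphisms in $\add\ceJ$ with source $\tti$.

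This functor therefore identifies $\mbC_\ceL$ with the quotient of the $2$-representation formed by those $1$-morphisms by the annihilator of $L$. For $Y\in\ceM^0$, the morphism $F\mapsto FY$ factors through the quotient. Its right exact extension is an object $\Psi_Y\in\cE(\mbC_\ceL)$ with $\Psi_Y(FL)\cong FY$, naturally in $F$ and $Y$. For $\Phi\in\cE(\mbC_\ceL)$, the coherence isomorphisms of $\Phi$ show that $\Phi(L)\in\ceM^0$ and $\Psi_{\Phi(L)}\cong\Phi$.

For the other composite, choose a nonzero morphism $D\to U$ and a right $\add\ceJ$-approximation $K$ of its kernel. The induced map from the cokernel of $K\to D$ to $U$ has negligible kernel and cokernel. By Lemma \ref{flat}(b),
$$KZ\to DZ\to UZ\to0$$
is exact for every $Z$. Applying $\Psi_Y$ to this sequence for $Z=L$, and comparing with $Z=Y$, gives a natural isomorphism $\Psi_Y(L)\cong Y$. This establishes the equivalence.

We claim that
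\begin{equation}\label{simples}
S_GL\cong L_G\quad\text{and}\quad S_GU\cong S_G\qquad(G\in\ceL).
\end{equation}
Let $K'$ be a right $\add\ceJ$-approximation of the radical of $G$. Then $S_GL$ is the cokernel of $K'L\to GL=P_G$, and by fullness the image of this map is the radical of $P_G$. This gives the first isomorphism. The quotient $S_GU$ of $S_G$ is nonzero, since $S_GUL\cong L_G$, which gives the second.

If $L_G\in\ceM^0$, then $L_G$ is killed by $\ceJ\setminus\ceL$, so $G\in\ceH$ by Lemma \ref{duflo}(a). Conversely, let $G\in\ceH$. By right exactness, some composition factor $S_F$ of $\bbon_\tti$ does not kill $L_G$. Then $F\in\ceJ$ by Lemma \ref{flat}(b), and $F\in\ceL$ by Lemma \ref{duflo}(a). Now \eqref{simples} gives $UL_G\neq0$, that is, $L_G\in\ceM^0$.

Finally, $UP_D$ is the projective cover of $L$ in $\ceM^0$, so $UP_D\cong\Pi(L)$. For $G\in\ceL$, we obtain from \eqref{simples} that
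$$S_GP_D\cong S_GUP_D\cong S_G\Pi(L)\cong\Pi(S_GL)\cong\Pi(L_G).$$
All other $S_G$ kill $P_D$. For $G\notin\ceJ$, this is Lemma \ref{flat}(b). For $G\in\ceJ\setminus\ceL$, note that $D^*\in\ceL$, since $\Hom(L,D^*L)\neq0$. Thus $\Hom(K,S_GD)\cong\Hom(KD^*,S_G)=0$ for all $K\in\cC$, and $S_GD=0$.

Apply the exact functor $X\mapsto XP_D$ of Lemma \ref{flat}(c) to a composition series of $\bbon_\tti$. In the Grothendieck group of $\ceM$, this gives
$$[P_D]=\sum_{G\in\ceL\cap\cC(\tti,\tti)}\dim\Hom_\cC(G,\bbon_\tti)\,[\Pi(L_G)].$$
If $G\notin\ceH$, then $D$ kills $L_G$ and hence $\Pi(L_G)$, so the latter has no composition factor $L_F$ with $F\in\ceH$. Formula \eqref{formula} follows.
\endproof

\begin{thm}\label{criterion}
Let $\ceL$ be any left cell in $\ceJ$. Then $h_F\leq m_F$ for all $F\in\ceH$, and $\mbC_\ceL$ is separable if and only if $h_F=m_F$ for all $F\in\ceH$. In that case, $\HH^n(\mbC_\ceL)=0$ for $n>0$.

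If $\chr\Bbbk=0$, the same equalities are necessary and sufficient for the separability of any simple $2$-representation $\mbM$ with apex $\ceJ$. They then imply $\HH^n(\mbM)=0$ for $n>0$.
\end{thm}

\proof
Each $\Pi(L_G)$ surjects onto $L_G$, so \eqref{formula} gives $h_F\leq m_F$, with equality if $\Pi\cong\Id$. Conversely, suppose that equality holds for all $F\in\ceH$. Since $h_D\geq1$ and all composition factors of $\Pi(L)$ are indexed by $\ceH$, formula \eqref{formula} forces $\Pi(L)\cong L$. Hence $\Pi\cong\Id$. The last part follows from Corollary \ref{charzero}.
\endproof

\subsection{Lifting cohomology classes in a graded family}

Let $\wt\Lambda$ be a $\mathbb{Z}$-graded $\Bbbk[t]$-algebra, free of finite rank, with $\deg t=1$. Let $V\neq0$ be a graded $\wt\Lambda$-module that is free of finite rank over $\Bbbk[t]$. Subscripts $0$ and $1$ denote the (derived) fibres at $t=0$ and $t=1$. Extension groups between graded objects are bigraded, first by cohomological and then by internal degree.

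\begin{lem}\label{lifting}
\begin{enumerate}[(a)]
\item We have $\dim\Ext^n_{\Lambda_1}(V_1,V_1)\leq\dim\Ext^n_{\Lambda_0}(V_0,V_0)$ for all $n$.
\item Let $\chr\Bbbk=p>0$. Suppose that a polynomial ring $\Bbbk[z_1,\dots,z_s]$ acts centrally on the bounded derived category of finite-dimensional graded $\Lambda_0$-modules, where $z_j$ has bidegree $(n_j,w_j)$ with $n_j>0$ even, and that every $\Ext^*_{\Lambda_0}(X,Y)$ is finitely generated over it. Suppose also that $\Ext^*_{\Lambda_1}(V_1,V_1)$ is graded commutative and that its homogeneous elements of positive degree are nilpotent. Then $V_1$ has finite projective dimension.
\end{enumerate}
\end{lem}

\proof
For bounded complexes $X,Y$ of finitely generated graded $\wt\Lambda$-modules, $E^n(X,Y)=\Ext^n_{\wt\Lambda}(X,Y)$ is a finitely generated graded $\Bbbk[t]$-module. Multiplication by $t-1$ is injective on it. The long exact sequences for $t$ and $t-1$ give
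\begin{equation}\label{basechange}
E^n(X,Y)/t\hookrightarrow\Ext^n_{\Lambda_0}(X_0,Y_0),\qquad E^n(X,Y)/(t-1)\cong\Ext^n_{\Lambda_1}(X_1,Y_1).
\end{equation}
Hence
\begin{equation}\label{semicont}
\dim\Ext^n_{\Lambda_1}(X_1,Y_1)\leq\dim\Ext^n_{\Lambda_0}(X_0,Y_0),
\end{equation}
which includes (a).

For (b), order the $z_j$ so that the slopes $w_j/n_j$ are weakly increasing. We construct complexes $X^0=V,X^1,\dots,X^s$ such that
\begin{enumerate}[(i)]
\item $z_1,\dots,z_j$ act nilpotently on $\Ext^*_{\Lambda_0}(X^j_0,Y)$ for every $Y$;
\item $X^j_1$ is a nonzero finite direct sum of shifts of $V_1$.
\end{enumerate}
Assume that $X=X^{j-1}$ has been constructed. Write $z=z_j$, $(n,w)=(n_j,w_j)$ and $\sigma=w/n$. By (i), $\Ext^*_{\Lambda_0}(X_0,X_0)$ is finitely generated over $\Bbbk[z_j,\dots,z_s]$. So there is a constant $c$ such that it vanishes in all bidegrees $(a,b)$ with $b<\sigma a-c$. The lowest nonzero internal degree of $E^a(X,X)$ survives modulo $t$. By \eqref{basechange}, $E^*(X,X)$ therefore vanishes in the same bidegrees.

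Let $R$ be the bigraded endomorphism dg algebra of a resolution of $X$ by finitely generated graded projectives. It has no $t$-torsion, and the cohomologies of $R$ and $R/t$ are $E^*(X,X)$ and $\Ext^*_{\Lambda_0}(X_0,X_0)$. Suppose that $y\in R$ is bihomogeneous, represents $z^q$ modulo $t$, and satisfies $dy=t^mu$ with $m\geq1$. Such a $y$ exists for $q=m=1$. Then $u$ is a cocycle, and
$$d(y^p)=t^m\sum_{i=0}^{p-1}y^iuy^{p-1-i}.$$
Since $z$ is central, the sum represents $p\,z^{q(p-1)}[u]=0$ modulo $t$. Write it as $dv+tu'$, with $v$ and $u'$ bihomogeneous. Then $y'=y^p-t^mv$ represents $z^{pq}$ modulo $t$, and $dy'=t^{m+1}u'$.

Iterating, we may assume that $m>c-\sigma$. The cocycle $u$ has bidegree $(qn+1,qw-m)$, which now lies in the vanishing region. So $u=dv$ for some bihomogeneous $v$, and $y-t^mv$ is a cocycle. It defines a morphism $\zeta$ from $X$ to a shift of $X$, with $\zeta_0=z^q$.

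By (ii), $\zeta_1$ is a matrix over $\Ext^*_{\Lambda_1}(V_1,V_1)$. As $qn>0$, all nonzero entries of a high power of this matrix have positive degree. They generate a nilpotent ideal, so $\zeta_1$ is nilpotent. Replace $\zeta$ by a power with $\zeta_1=0$, and let $X^j$ be its cone. Then (ii) holds. So does (i), because $\Ext^*_{\Lambda_0}(X^j_0,Y)$ is an extension of two subquotients of $\Ext^*_{\Lambda_0}(X_0,Y)$, both killed by a power of $z$. This completes the construction.

By (i), $\Ext^*_{\Lambda_0}(X^s_0,Y_0)$ is finite-dimensional for every $Y$. Any finite-dimensional $\Lambda_1$-module $W$ is of the form $Y_1$: take for $Y$ the graded $\wt\Lambda$-submodule of $W[t,t^{-1}]$ generated by $W$. Now \eqref{semicont} and (ii) give $\Ext^a_{\Lambda_1}(V_1,W)=0$ for large $a$. Taking $W$ to be the sum of the simple modules proves (b).
\endproof

\subsection{Strongly regular apex}

Suppose that $\ceJ$ is strongly regular, so that $\ceH=\{D\}$. Then $DD$ is a multiple of $D$, and evaluating on $L$ gives $DD\cong D^{\oplus m_D}$. Put
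$$d=m_D/h_D=m_D/\dim\Hom_\cC(D,\bbon_\tti).$$

\begin{thm}\label{strong}
Let $\ceL$ be a left cell in a strongly regular two-sided cell $\ceJ$. If $\chr\Bbbk=0$, then $d=1$, and we set $r=0$. If $\chr\Bbbk=p>0$, then $d=p^r$ for an integer $r\geq0$. Let $\mbM$ be any simple $2$-representation with apex $\ceJ$.
\begin{enumerate}[(a)]
\item For all $n\geq1$, we have $\dim\HH^n(\mbM)\leq\binom{n+r-1}{n}$. If $r=0$, then $\mbM$ is separable.
\item If $\mbM$ is not separable, then $\HH^*(\mbM)$ contains a non-nilpotent homogeneous element of positive degree. In particular, $\HH^n(\mbM)=0$ for all $n>0$ if and only if $\mbM$ is separable.
\item If $r>0$, then $\HH^n(\mbC_\ceL)\neq0$ for every $n\geq0$.
\end{enumerate}
\end{thm}

\proof
By Proposition \ref{evaluation}, the unit is the only simple object of $\cE(\mbC_\ceL)$, and its projective cover has length $d$. By (T2), $\cE(\mbC_\ceL)$ is the module category of a local quasi-Hopf algebra $H$ of dimension $d$. If $d>1$, the trivial module has infinite projective dimension. Every term of its minimal resolution is then nonzero, which gives (c).

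Let $\fm$ be the radical of $H$. The coproduct respects the $\fm$-adic filtration, and the associator is congruent to $1$ modulo the radical of $H^{\otimes3}$. Thus the associated graded algebra $H_0$ is a Hopf algebra generated by its elements of degree one, which are primitive; this is \cite[Theorem 6.1]{EG}. In characteristic zero, finite dimensionality forces $H_0=\Bbbk$. In characteristic $p$, it is the restricted enveloping algebra $u(\fg)$ of a restricted Lie algebra $\fg$ \cite[Theorem 6.11]{MiMo}. So $d=p^r$ with $r=\dim\fg$.

Apply Proposition \ref{morita} with $\mbN=\mbC_\ceL$. It identifies $\cE(\mbM)$ with the bimodules over an algebra $B$ in $H$-modules whose socle is $\Bbbk1$. If $d=1$, then $B=\Bbbk$, so $\mbM$ is separable and we are done. From now on, let $\chr\Bbbk=p$.

\emph{The degeneration.} Put $B^{(j)}=\{b\in B\mid\fm^{j+1}b=0\}$, with $\fm^j=H$ for $j\leq0$. Then $\fm^iB^{(j)}\subseteq B^{(j-i)}$. Since the multiplication of $B$ is $H$-linear, we also have $B^{(i)}B^{(j)}\subseteq B^{(i+j)}$. Hence
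$$\wt H=\bigoplus_{j\in\mathbb{Z}}\fm^jt^{-j},\qquad\wt B=\bigoplus_{j\in\mathbb{Z}}B^{(j)}t^j$$
are, respectively, a graded quasi-bialgebra over $\Bbbk[t]$ and a graded algebra in its module category. Both are free of finite rank over $\Bbbk[t]$.

The forgetful functor from $\wt B$-$\wt B$-bimodules in $\wt H$-modules to $\Bbbk[t]$-modules is exact and faithful, and is represented by $\wt P=\wt B\otimes\wt H\otimes\wt B$. These bimodules are therefore the modules over the graded algebra $\wt\Lambda=\End(\wt P)^{\mathrm{op}}$, which is isomorphic to $\wt P$ as a graded $\Bbbk[t]$-module. The construction commutes with specialising $t$. Taking $V=\wt B$, we have
$$\Ext^*_{\Lambda_1}(V_1,V_1)\cong\HH^*(\mbM),$$
while $\Lambda_0$-modules are bimodules over the associated graded algebra $B_0=V_0$ in $u(\fg)$-modules.

\emph{The special fibre.} Let $\Gamma$ be the infinitesimal group scheme with $\Bbbk[\Gamma]=u(\fg)^*$. If $b\in B^{(j)}\setminus B^{(j-1)}$ and $j\geq1$, then $\fm b\not\subseteq B^{(j-2)}$. So the socle of the $u(\fg)$-module $B_0$ is its degree zero part $\Bbbk1$. Let $\chi\colon B_0\to\Bbbk$ be the projection onto this part. Then
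$$B_0\to\Bbbk[\Gamma],\qquad b\mapsto(x\mapsto\chi(xb)),$$
is a homomorphism of module algebras. It is injective on the socle, hence injective. Thus $B_0$ is a coideal subalgebra of $\Bbbk[\Gamma]$.

A finite-dimensional Hopf algebra is free over each coideal subalgebra \cite[Theorem 6.1]{Sk}. Takeuchi's correspondence \cite{Ta} between faithfully flat coideal subalgebras and quotients then gives $B_0=\Bbbk[\Gamma/\Gamma']$ for a closed subgroup scheme $\Gamma'$. Let $\fg'$ be its Lie algebra, of dimension $r'$. By the Poincar\'e--Birkhoff--Witt theorem,
$$B_0\cong\Hom_{u(\fg')}(u(\fg),\Bbbk)\cong\Bbbk[y_1,\dots,y_{r-r'}]/(y_1^p,\dots,y_{r-r'}^p).$$

\emph{Proof of (a).} The $\Lambda_0$-modules are the $\Gamma$-equivariant coherent sheaves on $\Gamma/\Gamma'\times\Gamma/\Gamma'$. Restriction to the fibre over the base point of the first factor identifies them with the modules over the smash product $B_0\#u(\fg')$. It sends $V_0$, the structure sheaf of the diagonal, to the trivial module $\Bbbk$. Filter the smash product by placing $B_0$ in degree zero and $\fg'$ in degree one. The associated graded algebra is
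$$C=\Bbbk[y_1,\dots,y_r]/(y_1^p,\dots,y_r^p).$$
Lemma \ref{lifting}(a), applied to $\wt\Lambda$ and to the Rees algebra of this filtration, yields
$$\dim\HH^n(\mbM)\leq\dim\Ext^n_{B_0\#u(\fg')}(\Bbbk,\Bbbk)\leq\dim\Ext^n_C(\Bbbk,\Bbbk)=\binom{n+r-1}{n}.$$

\emph{Proof of (b).} The category of $\Lambda_0$-modules is the tensor category dual to $\Rep\Gamma$ with respect to $\Rep\Gamma'$, so (T3) applies. Choose bihomogeneous generators $z_1,\dots,z_s$, of positive cohomological degree, for the even part of $\Ext^*_{\Lambda_0}(V_0,V_0)$. The tensor product over $B_0$ respects gradings, and gives a central action as required in Lemma \ref{lifting}(b). The ring $\HH^*(\mbM)$ is graded commutative by Proposition \ref{morita}. If all its homogeneous elements of positive degree are nilpotent, the lemma shows that $\Id$ has finite projective dimension in $\cE(\mbM)$. It is then projective, so $\mbM$ is separable.
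\endproof

\subsection{Second cohomology and deformations}\label{defsec}

Now let $\cC$ be any quasi-fiat $2$-category, and let $(A,\mu,\iota)$ be any algebra $1$-morphism in $\ol{\cC}(\tti,\tti)$. A \emph{first-order deformation} of $A$ is an exact sequence
$$0\to N\to E\xrightarrow{\pi}A\to0$$
in which $\pi$ is a homomorphism of unital algebras and $N$ is a square-zero ideal, identified with $A$ as a bimodule. The composite $E\to A=N\to E$ plays the role of the deformation parameter. Equivalences of deformations are algebra isomorphisms inducing the identity on $N$ and $A$.

We call the deformation \emph{admissible} if the right action $NA\to N$ vanishes on the kernel of $NA\to EA$. This is automatic if $-\circ A$ is exact, for instance if $A\in\cC(\tti,\tti)$.

\begin{thm}\label{deform}
There is a natural bijection between $\HH^2(A)$ and the equivalence classes of admissible first-order deformations of $A$. It sends zero to the trivial deformation.
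\end{thm}

\proof
We adapt the classical construction by universal derivations, see \cite{CQ}. Formulas with elements abbreviate composites of $2$-morphisms, and never change the order of factors. Let $\Omega=\ker\mu$, and let $\delta\colon A\to\Omega$ be the derivation $a\mapsto a\otimes1-1\otimes a$. Since $AA$ is a projective bimodule, $\HH^2(A)\cong\Ext^1_{A\text{-}A}(\Omega,N)$, where $N=A$.

Given an extension of bimodules $0\to N\to X\to\Omega\to0$, form the pullback $E=X\times_\Omega A$ along $\delta$. It is the preimage of the graph of $\delta$ under the map of trivial extension algebras $A\ltimes X\to A\ltimes\Omega$. Hence it is a first-order deformation, which is trivial if the extension splits. The projection $\partial\colon E\to X$ is a derivation and is the identity on $N$. The morphism
$$\phi\colon EA\to X,\qquad e\otimes a\mapsto\partial(e)a,$$
induces the right action on $NA$. So $E$ is admissible.

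Conversely, let $E$ be admissible, and let $Y$ be the pushout of $NA\to EA$ along $NA\to N$. Right exactness and admissibility give an exact sequence of $E$-$A$-bimodules
$$0\to N\to Y\to AA\to0.$$
Let $X'\subseteq Y$ be the preimage of $\Omega$, that is, the kernel of $Y\to AA\to A$. The left action of $N$ on $Y$ is the composite $NY\to NA\to N\to Y$. So $N$ annihilates $X'$, and $X'$ is an extension of $\Omega$ by $N$ in $A$-$A$-bimodules. The derivation $e\mapsto e\otimes1-1\otimes\pi(e)$ maps $E$ to $X'$, lifts $\delta$, and is the identity on $N$. Together with $\pi$, it gives an equivalence $E\cong X'\times_\Omega A$.

It remains to show that $X'\cong X$ as extensions when $E=X\times_\Omega A$. The morphism $\phi$ descends to a right $A$-linear map $Y\to X$ that is the identity on $N$. We have
$$\phi(e'e\otimes a)-\pi(e')\phi(e\otimes a)=\partial(e')\pi(e)a,$$
and the right-hand side factors through $EY\to EA$. So the restriction $X'\to X$ is also left $A$-linear. On $\Omega$, it induces the restriction of $a\otimes b\mapsto a\otimes b-1\otimes ab$, which is the identity. The two constructions are therefore mutually inverse.
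\endproof

\section{Examples}\label{examplesec}

\subsection{Finite tensor categories}\label{alltensor}

Let $\cT$ be a finite tensor category. The additive closure of $\bbon$ and the projective objects is a rigid monoidal category. After strictification, it is a quasi-fiat $2$-category $\cC_\cT$ with one object.

The indecomposable projectives form a single left, right and two-sided cell $\ceJ$, since $P'\otimes P^*\otimes P$ surjects onto $P'$ for a suitable dual $P^*$, and similarly on the other side. If $f\neq0$ is a morphism and $P\neq0$ is projective, then the image of $P\otimes f$ is nonzero, projective and injective. Hence $\cC_\cT$ is $\ceJ$-simple, and $\mbC_\ceJ$ is the category of projectives in $\cT$.

In Section \ref{cellsec}, we may take $L=\bbon$, with $D$ its projective cover. Then $\ceM^0=\cT$, and Proposition \ref{evaluation} gives
\begin{equation}\label{universal}
\HH^*(\mbC_\ceJ)\cong\Ext^*_\cT(\bbon,\bbon).
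\end{equation}
Moreover, $\mbC_\ceJ$ is separable exactly when $\cT$ is semisimple. Together with Proposition \ref{morita}, this shows that the Hochschild cohomology rings of simple $2$-representations are precisely the cohomology rings of finite tensor categories, and justifies the equivalences claimed in the introduction.

For modules over Sweedler's four-dimensional Hopf algebra in characteristic zero, $\ceJ$ has two elements and \eqref{universal} is a polynomial ring on a generator of degree two. So even in characteristic zero, vanishing does not hold for all cells.

\subsection{Groups of prime power order}\label{pgroups}

Let $\chr\Bbbk=p$ and $\cT=\Rep G$ for a group $G$ of order $p^r$. Then $\cC_\cT$ is fiat, and $\ceJ=\{\Bbbk G\}$ is strongly regular, with $m_D=p^r$ and $h_D=1$. By \eqref{universal}, $\HH^*(\mbC_\ceJ)\cong H^*(G,\Bbbk)$.

For elementary abelian $G$, this has dimension $\binom{n+r-1}{n}$ in degree $n$, so Theorem \ref{strong}(a) is sharp. For cyclic $G\neq1$, it has dimension one in every degree, so Theorem \ref{strong}(c) is sharp. The forgetful functor to vector spaces gives another simple $2$-representation with apex $\ceJ$. Its endomorphism category consists of $G$-graded vector spaces, so it is separable. Both alternatives in Theorem \ref{strong}(b) can thus occur for the same apex.

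\begin{rmk}
For $G\neq1$, this contradicts \cite[Theorem 3.1]{MMS}. When $G$ is cyclic of order $p$, the failure can be checked directly. Here $A=\End_\Bbbk(\Bbbk G)$, and conjugation by a generator changes $x=\mathrm{diag}(0,1,\dots,p-1)$ by a nonzero scalar. So $[x,-]$ is a $G$-equivariant derivation that is not induced by an invariant element, and $\HH^1(A)\neq0$.

The proof in \cite{MMS} uses \cite[Theorem 32]{MM6} to reduce to $2$-categories of projective bimodules over a self-injective algebra $R$. For those, $h_D=m_D=\dim eRe$ for a primitive idempotent $e$. The reduction is therefore not available when $r>0$.
\end{rmk}

\subsection{A deformation that is not admissible}

Let $\cC$ have one object and only one indecomposable $1$-morphism $\bbon$, with $\End(\bbon)=\Bbbk[x]/(x^2)$. Let $A$ be the cokernel of $x$. Its multiplication is invertible, so $\HH^n(A)=0$ for $n>0$. On the other hand,
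$$0\to A\to\bbon\to A\to0$$
is a nontrivial first-order deformation. Hence admissibility cannot be omitted from Theorem \ref{deform}.

The cocycle description in \cite[Proposition 2.9]{MMS} produces a one-dimensional space for this algebra, so it can be larger than $\HH^2$ when $A\notin\cC$. The algebra in \cite[Section 3.3]{MMS} is also a quotient of the identity, and its higher Hochschild cohomology vanishes for the same reason.

\end{document}
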